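\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{mainThm}}
\newtheorem*{introB}{Theorem \ref{ladderThm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Conv}{Conv}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Zo}{Z^\circ}

\title{Stable Rationality of Smooth Polytopes without Primitive Edges}
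\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stable rationality of very general hypersurfaces in arbitrary smooth projective toric varieties, for line bundles of degree at least two on every curve. In dimension at least three, we show that such a hypersurface can be retract rational only if it is birational to a bundle of quadrics or cubics. When the ambient dimension $n$ is large, the base of this bundle has dimension less than $5\sqrt n$ for quadrics and at most $\log_2n+1$ for cubics, with the possible exception of bidegree $(2,2)$ in a product of two projective spaces. The order $\sqrt n$ is optimal. The proof rests on a criterion for irrationality in terms of three-term progressions of lattice points, which is inherited by every larger polytope.
\end{abstract}
\maketitle

\section*{Introduction}
A complex variety $X$ is \emph{stably rational} if $X\times\P^m$ is rational for some $m$, and \emph{retract rational} if its identity map factors rationally through a projective space. The first property implies the second. Following Nicaise--Ottem \cite{NO22}, a lattice polytope is said to have either property if a very general hypersurface with that Newton polytope does. The rationality problem for hypersurfaces in toric varieties asks which polytopes these are.

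The best understood case is the dilated simplex $d\Delta_n$, which corresponds to hypersurfaces of degree $d$ in $\P^n$. The specialization method of Voisin and Colliot-Th\'el\`ene--Pirutka \cite{Voi15,CP16} led to a linear bound on $d$ by Totaro \cite{Tot16}, building on Koll\'ar \cite{Kol95}, and to a logarithmic bound by Schreieder \cite{Sch19}. Moe \cite{Moe23} asked whether stable irrationality passes from a polytope to a larger one, proved this under additional hypotheses, and used it to improve Schreieder's bound; see also \cite{LS24}. Recently, Hotchkiss \cite{Hot26} settled all degrees $d\geq5$, and B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ26} settled $d=4$, in every dimension. Results for products of projective spaces can be found in \cite{NO22,Moe23,LF26,LX26}.

These results concern specific ambient varieties. Here we treat all smooth projective toric varieties at once. An edge of a polytope is \emph{primitive} if it has lattice length one. Smooth polytopes without primitive edges correspond to line bundles on smooth projective toric varieties that have degree at least two on every curve. Examples are $dH$ for any ample $H$ and any $d\geq2$.

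\begin{introA}
Let $\delta\subset\Delta$ be lattice polytopes of dimension $n\geq4$, where $\delta$ is smooth and has no primitive edges. Suppose that $\Delta$ is retract rational. Then $\delta$ projects onto $2\Delta_r$ or $3\Delta_r$ for some $r\geq1$. If $n\geq225$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\delta$ is unimodularly equivalent to $2\Delta_p\times2\Delta_q$.
\item[(b)] $\delta$ projects onto $2\Delta_r$ with $n-r<5\sqrt n$.
\item[(c)] $\delta$ projects onto $3\Delta_r$ with $n-r\leq\log_2n+1$.
\end{enumerate}
\end{introA}

A projection onto $\ell\Delta_r$ exhibits the hypersurface, birationally, as a family of hypersurfaces of degree $\ell$ in $\P^r$ over a torus of dimension $n-r$. Taking $\Delta=\delta$, the theorem thus reduces the rationality problem for these linear systems to bundles of quadrics and cubics. In large dimension, and outside case (a), the base of the bundle is very small. The bound in (b) is optimal up to the constant (Example~\ref{sharpEx}). Since $\Delta$ is arbitrary, we also obtain a positive answer to Moe's question, for inclusions of equal dimension, whenever $\delta$ is not on the list.

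We do not decide which of the listed polytopes are stably rational. In particular, we say nothing new about cubic hypersurfaces, where stable irrationality is known for very general threefolds \cite{EGS25}. Moe's question for arbitrary $\delta$ also remains open.

The main tool is a combinatorial certificate that we call a \emph{ladder} (Definition~\ref{ladderDef}). It consists of $n$ three-term progressions, taken in successive quotients of the lattice, which lie in distinct classes modulo $2$ in the last quotient.

\begin{introB}
A lattice polytope whose set of lattice points has a ladder is not retract rational.
\end{introB}

A ladder in a polytope is a ladder in every larger one, so the cancellation in the motivic volume studied in \cite{Moe23} does not arise. The geometric ideas behind the criterion come from earlier work. Unramified classes on quadric bundles go back to \cite{CO89,HPT18}, and our use of a Pfister subform with a transcendental parameter follows \cite{Sch19}. The idea of extracting such a bundle by a weighted blow-up along a toric subvariety is from \cite{BBPZ26}, where the subvariety is a Segre variety. What is new here is the reduction to progressions for arbitrary point sets, the ladders themselves, and the classification.

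In Section~\ref{sec1}, we recall Schreieder's specialization theorem and construct the quadric bundles that we need. Section~\ref{sec2} proves the criterion. In Section~\ref{sec3}, we construct ladders in three model polytopes. Section~\ref{sec4} analyzes a smooth polytope near a vertex and proves the main theorem. Section~\ref{sec5} contains applications.

\subsection*{Notation}
We work over $\C$. We let $M$ be a lattice of rank $n$ and $T=\Spec\C[M]$, and we write $\Zo(f)$ for the zero set of a Laurent polynomial $f$ in the torus. We put $[k]=\{1,\dots,k\}$ and $\Delta_n=\Conv\{0,e_1,\dots,e_n\}$. A polytope \emph{projects onto} another if it is mapped onto it by a surjective affine map of lattices. We fix a transcendental number $s\in\C$, and write $R=\C[t]_{(t)}$ and $K=\C(t)$.

\section{Specialization to quadric bundles}\label{sec1}

\subsection{The specialization theorem}
We use \cite[Proposition 6.1]{Sch21} and \cite[Theorem 9.2]{Sch19} in the combined form given in \cite[Theorem 2.1]{BBPZ26}.

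\begin{theorem}[Schreieder]\label{specThm}
Let $\X$ be a proper flat $R$-scheme with integral geometric generic fiber. Let $Y$ be an irreducible component of the special fiber $\X_0$ at whose generic point $\X_0$ is reduced. Let $Y\to\P^k$, $k\geq1$, be a surjective morphism whose generic fiber is a smooth projective quadric $Q$ over $F=\C(\P^k)$. Suppose that a class $\alpha\in H^k(F,\Z/2)$ and a smooth integral closed subvariety $D\subset Q$ satisfy the following.
\begin{enumerate}
\item The pullback of $\alpha$ to $F(Q)$ is nonzero and unramified over $\C$.
\item The pullback of $\alpha$ to $F(D)$ is zero.
\item The generic fiber of $Y\cap\Sing\X_0\to\P^k$ is contained in $D$.
\end{enumerate}
Then the geometric generic fiber of $\X$ has no decomposition of the diagonal.
\end{theorem}

A proper retract rational variety has a decomposition of the diagonal \cite[Lemma 2.4]{Sch19}, so this fiber is not retract rational.

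\subsection{Parity data}
We refer to the image of a vector of $\Z^k$ in $(\Z/2)^k$ as its \emph{class}.

\begin{definition}\label{parityDef}
A \emph{parity datum} consists of vectors $\mu_1,\dots,\mu_c,\mu,\epsilon_1,\dots,\epsilon_k\in\Z^k$, with $c\geq2$ and $k\geq1$, such that
\begin{enumerate}
\item $\epsilon_1,\dots,\epsilon_k$ are linearly independent,
\item the classes of $\mu_1,\dots,\mu_c,\mu+\epsilon_1,\dots,\mu+\epsilon_k$ are distinct,
\item $\mu$ has the same class as one of the $\mu_i$.
\end{enumerate}
\end{definition}

By (2) and (3), each $\epsilon_j$ has nonzero class. Let $F=\C(z_1,\dots,z_k)$ and put
\begin{equation}\label{qEq}
G_0=\sum_{j=1}^kz^{\mu-\epsilon_j}(1+z^{\epsilon_j})^2,\qquad G=G_0+sz^\mu,\qquad \psi=\sum_{i=1}^cz^{\mu_i}Y_i^2+G.
\end{equation}
Let $Q\subset\P^c_F$ be the smooth quadric $\sum_iz^{\mu_i}Y_i^2+GY_0^2=0$, and let $D=Q\cap\{Y_0=0\}$. Then $D$ is smooth and integral; for $c=2$ it is a closed point of degree two.

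\begin{lemma}\label{classLemma}
The symbol $\alpha=(z_1,\dots,z_k)$ satisfies conditions (1) and (2) of Theorem~\ref{specThm}.
\end{lemma}
\begin{proof}
The Pfister form $\Pi$ of $\alpha$ is the diagonal form with entries $z^\nu$, one for each class $\nu$. The symbol vanishes over every field over which $\Pi$ is isotropic. The form defining $D$ is a subform of $\Pi$, which gives (2).

Let $v$ be a discrete valuation on $F(Q)$ that is trivial on $\C$, and let $L$ be the completion. If all $v(z_i)$ are zero, then $\alpha$ has no residue at $v$. Otherwise, it suffices to show that $\Pi_L$ is isotropic. Suppose it is not. Then for vectors $\nu$ in distinct classes and $b_\nu\in L$, we have
\begin{equation}\label{minEq}
v\Big(\sum_\nu z^\nu b_\nu^2\Big)=\min_\nu v(z^\nu b_\nu^2).
\end{equation}
Indeed, if the left side were larger, the sum of all terms but a minimal one would be minus that term times a unit with residue $1$. Such a unit is a square by Hensel's lemma, so $\Pi_L$ would be isotropic.

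Applying \eqref{minEq} to $1+z^{\epsilon_j}$ and then to $G_0$ gives
\[
v(G_0)=v(z^\mu)-\max_j|v(z^{\epsilon_j})|<v(z^\mu),
\]
since the $\epsilon_j$ span $\Q^k$. Hence $G=\theta^2G_0$ for some $\theta\in L$. The generic point of $Q$, with $Y_0=1$, therefore satisfies
\[
\sum_iz^{\mu_i}Y_i^2+\sum_jz^{\mu-\epsilon_j}\big(\theta(1+z^{\epsilon_j})\big)^2=0.
\]
The exponents have distinct classes, so $\Pi_L$ is isotropic, a contradiction. Thus $\alpha$ is unramified.

Finally, suppose that $\alpha$ vanishes in $F(Q)$. Extension of an algebraically closed field of constants is injective on the cohomology of function fields. So $\alpha$ already vanishes in $E(z)(Q)$ for a finite extension $E$ of $\overline\Q(\sqrt s)$. Choose a place of $E$ over $s=\infty$ and replace $Y_0$ by $Y_0/\sqrt s$. Then $Q$ has the smooth reduction $\sum_iz^{\mu_i}Y_i^2+z^\mu Y_0^2=0$ over $\overline\Q(z)$, and $\alpha$ vanishes in the function field of this reduction. By Definition~\ref{parityDef}(3) the reduction has a rational point, so its function field is purely transcendental over $\overline\Q(z)$. This contradicts the fact that $\alpha\neq0$ over $\overline\Q(z)$.
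\end{proof}

\section{Ladders}\label{sec2}

\subsection{Obstructed sets}
We only need to control a degeneration on one open set.

\begin{definition}\label{obsDef}
A finite set $A\subset M$ is \emph{obstructed} if there exist
\begin{itemize}
\item a parity datum with $c+k=n$,
\item an open subscheme $U\subset(\G_m^k\times\A^c)_R$ containing the special fiber,
\item an open immersion $U_K\to T_K$ under which all characters of $T$ become regular functions on $U$, and
\item a Laurent polynomial $f\in K[M]$ supported on $A$ which is regular on $U$ and reduces modulo $t$ to the polynomial $\psi$ of \eqref{qEq}.
\end{itemize}
A lattice polytope is obstructed if its set of lattice points is.
\end{definition}

Any finite set containing an obstructed set is obstructed. Translating $A$ multiplies $f$ by a character, so we freely translate polytopes in what follows.

\begin{proposition}\label{obsProp}
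An obstructed lattice polytope $\Delta$ of dimension $n$ is not retract rational.
\end{proposition}
\begin{proof}
The coefficients of $f$ lie in $E(t)$ for a finitely generated field $E\subset\C$. Replace $f$ by $f+t\sum_{a\in\Delta\cap M}c_a\chi^a$, where the $c_a\in\C$ are algebraically independent over $E$. The reduction of $f$ is unchanged, and its coefficients are now algebraically independent over $\Q$. In particular, $\Zo(f)$ is geometrically integral by Bertini's theorem. Retract rationality is invariant under extension of algebraically closed fields. It is therefore enough to show that $\Zo(f)_{\overline K}$ is not retract rational.

The scheme $W=\{f=0\}\subset U$ is flat over $R$. Its special fiber is the integral scheme $\{\psi=0\}$, and its generic fiber is a dense open subset of $\Zo(f)$. Let $\X$ be the closure of $W$ in $(\P^k\times\P^c)_R$, and let $Y$ be the closure of $\{\psi=0\}$. Then $\X$ is proper and flat, and $W$ is open in $\X$. Hence $Y$ is a generically reduced component of $\X_0$. The generic fiber of $Y\to\P^k$ is $Q$, and the points of $Q\setminus D$ are smooth points of $\X_0$. We conclude by Lemma~\ref{classLemma} and Theorem~\ref{specThm}.
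\end{proof}

\subsection{The criterion}
\begin{definition}\label{ladderDef}
Let $A\subset M$ be finite, and let $\pi\colon M\to\Z^k$ be a surjective affine map. Let $r_1,\dots,r_c$ be an ordered basis of the kernel of its linear part. A \emph{rung} for $r_i$ is a triple $a_i^+,a_i,a_i^-\in A$ with
\[
a_i^\pm\equiv a_i\pm r_i\pmod{\Z r_1+\dots+\Z r_{i-1}}.
\]
Its \emph{class} is the class of $\mu_i=\pi(a_i)$.

A \emph{ladder} in $A$ consists of such a map $\pi$ and basis, a rung for each $r_i$, and vectors $\mu,\epsilon_1,\dots,\epsilon_k\in\Z^k$ with $\mu,\mu\pm\epsilon_j\in\pi(A)$, such that the $\mu_i$, $\mu$ and $\epsilon_j$ form a parity datum.
\end{definition}

\begin{theorem}\label{ladderThm}
A finite set with a ladder is obstructed. In particular, a lattice polytope whose set of lattice points has a ladder is not retract rational.
\end{theorem}
\begin{proof}
After a translation of $\Z^k$ we may assume that $\pi$ is linear. Choose a splitting of $\pi$. This gives coordinates $z_1,\dots,z_k$ and $u_i=\chi^{r_i}$ on $T$. Substitute
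\[
u_i=1+t^{w_i}Y_i,\qquad w_i=3^{c-i},
\]
and let $U$ be the open set where all $u_i$ are invertible. Then $U_K\simeq T_K$, and $\chi^a\equiv z^{\pi(a)}$ modulo $t$ for all $a\in M$.

Put $g_i=\chi^{a_i^+}-2\chi^{a_i}+\chi^{a_i^-}$. Every Laurent monomial in $u_1,\dots,u_{i-1}$ is congruent to $1$ modulo $t^{3w_i}$, so
\[
g_i\equiv\chi^{a_i}(u_i-2+u_i^{-1})=t^{2w_i}\chi^{a_i}u_i^{-1}Y_i^2\pmod{t^{3w_i}}.
\]
Thus $t^{-2w_i}g_i$ is regular on $U$ and reduces to $z^{\mu_i}Y_i^2$. Since $G$ is supported on $\pi(A)$, it is the reduction of some $\widetilde G\in\C[M]$ supported on $A$. We take $f=\sum_it^{-2w_i}g_i+\widetilde G$.

A set with a ladder spans $M_\R$ affinely, so the last claim follows from Proposition~\ref{obsProp}.
\end{proof}

\section{Three model polytopes}\label{sec3}
In this section we write lattice points multiplicatively, as monomials in homogeneous coordinates. A map $\pi$ is specified by its values on the variables. We identify a subset of $[k]$ with its indicator vector and with the class of that vector, and we write $\oplus$ for the sum of classes. We put
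\[
\mu=(1,\dots,1),\qquad I=\{1,\dots,\lfloor k/2\rfloor\},\qquad J=[k]\setminus I.
\]

\subsection{Quartic monomials}
For $k\geq2$, define a family $V$ of subsets of $[k]$ as follows. It contains $\emptyset$ and all singletons, and in addition
\begin{itemize}
\item the set $\{1,2\}$, if $k=2$ or $k=3$,
\item the sets $\{1,2\},\{2,3\},\{3,4\}$, if $k=4$,
\item all pairs, all subsets of $I$ and all subsets of $J$, if $k\geq5$.
\end{itemize}
Every subset of $[k]$ is a disjoint union of two members of $V$. Hence every class is a sum of two members, and every vector in $\{0,1,2\}^k$ is a sum of four.

Put $m=|V|-1$. For $k=2,\dots,7$ we have $m=3,4,7,16,23,34$. For $k\geq7$,
\begin{equation}\label{sizeEq}
m=2^{|I|}+2^{|J|}-2+|I||J|\leq5\cdot2^{(k-1)/2}\qquad\text{and}\qquad 2m-k<2^{k-1}.
\end{equation}

Take variables $x_S$ for $S\in V$, and set $\pi(x_S)=S$. The monomials of degree zero in the kernel of $\pi$ form a lattice with basis
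\[
r_S=x_Sx_\emptyset^{|S|-1}\Big/\prod_{i\in S}x_{\{i\}},\qquad S\in V,\ |S|\geq2.
\]
We order these $m-k$ elements by the size of $S$, and sets of equal size by their largest element, breaking ties arbitrarily.

\begin{lemma}\label{rungLemma}
The $r_S$ have rungs consisting of quartic monomials, whose classes are distinct and have size at most $k-2$. If $k\geq5$, each of these classes has size at most two or is contained in $I$ or in $J$.
\end{lemma}
\begin{proof}
Fix $S$, and call a variable \emph{old} if its index has size at most one or precedes $S$. Two monomials in old variables with the same degree and the same image under $\pi$ are congruent modulo the earlier basis vectors. So it suffices to find quartic monomials $x_S^2m_2$, $x_Sm_3$, $m_4$ with the same image under $\pi$, where $m_2,m_3,m_4$ involve only old variables. We may also take such a triple of cubic monomials and multiply it by any variable.

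If $|S|\geq3$, choose a partition of $S$ into nonempty sets $S_1,S_2,S_3$, and take
\[
x_S\cdot\big(x_S^2x_\emptyset,\quad x_Sx_{S_1}x_{S\setminus S_1},\quad x_{S\setminus S_1}x_{S\setminus S_2}x_{S\setminus S_3}\big).
\]
This rung has class $S$.

If $S=\{i,j\}$ with $i<j$, put
\[
(a,b)=\begin{cases}(0,0)&\text{if }S=\{1,2\},\\(i-2,i-1)&\text{if }j=i+1\geq3,\\(i-1,j-1)&\text{if }j\geq i+2.\end{cases}
\]
We use the convention that the element $0$ is deleted from any index set. The sets $\{a,i\}$ and $\{b,i\}$ belong to $V$ and index old variables. Take
\[
x_S^2x_{\{a\}}x_{\{b\}},\qquad x_Sx_{\{a,i\}}x_{\{b\}}x_{\{j\}},\qquad x_{\{a,i\}}x_{\{b,i\}}x_{\{j\}}^2.
\]
This rung has class $\{a,b\}\setminus\{0\}$, which determines $(a,b)$ and hence $S$. The assertions about the classes can be read off from these formulas.
\end{proof}

\begin{proposition}\label{quarticProp}
The polytope $4\Delta_n$ has a ladder for every $n\geq4$.
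\end{proposition}
\begin{proof}
Let $k=\lceil\log_2n\rceil$. Then $m<n\leq2^k$. Label $m+1$ of the $n+1$ variables by $V$, and let $\pi$ send the others to $0$. Start with the rungs of Lemma~\ref{rungLemma}, and put $\epsilon_j=e_j$. The vectors $\mu$ and $\mu\pm e_j$ lie in $\{0,1,2\}^k$, hence are images of quartic monomials. Their classes have size at least $k-1$, so they have not been used.

Each remaining variable $x$ gives a basis vector $x/x_\emptyset$, with rungs
\begin{equation}\label{linearEq}
x_Sx_{S'}\cdot(x^2,\ xx_\emptyset,\ x_\emptyset^2),\qquad S,S'\in V.
\end{equation}
These realize every class. Give the first remaining variable the class of $\mu$, and give the others distinct unused classes different from those of the $\mu+e_j$. This is possible since $n\leq2^k$.
\end{proof}

Over $\C$, this recovers the retract irrationality proved in \cite{Hot26,BBPZ26}. We need the following local form.

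\begin{corollary}\label{jetCor}
Let $n\geq4$, and let $A\subset\Z^n$ be a finite set on which no nonzero polynomial of degree at most four vanishes. Then $A$ is obstructed.
\end{corollary}
\begin{proof}
Let $\tau_1,\dots,\tau_n$ be the coordinates on $T$, and let $\mathfrak m$ be the ideal of the identity. The dual of $\C[M]/\mathfrak m^5$ consists of the functionals $\chi^a\mapsto P(a)$ with $\deg P\leq4$; compare \cite{Per00}. By assumption, the characters in $A$ therefore span $\C[M]/\mathfrak m^5$. For each multi-index $\beta$ with $|\beta|\leq4$, choose $\varphi_\beta\in\C[M]$ supported on $A$ with $\varphi_\beta\equiv\prod_j(\tau_j-1)^{\beta_j}$ modulo $\mathfrak m^5$.

Let $U$ and $f=\sum_\beta f_\beta x^\beta$ be the data showing that $4\Delta_n$ is obstructed, where $x_1,\dots,x_n$ are torus coordinates and $f_\beta\in K$. Choose $N\geq1$ with $t^Nf_\beta\in tR$ for all $\beta$. Put $\tau_j=1+t^Nx_j$, and shrink $U$ so that the $\tau_j$ are invertible. This leaves the special fiber unchanged and gives a new open immersion $U_K\to T_K$. We have $t^{-N|\beta|}\varphi_\beta\equiv x^\beta$ modulo $t^N$. So $\sum_\beta f_\beta t^{-N|\beta|}\varphi_\beta$ has the same reduction as $f$.
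\end{proof}

\subsection{A product with one extra point}
The second model need not separate $4$-jets, or even $3$-jets. We first identify the two factors along a diagonal, on which forms of bidegree $(2,2)$ become quartics. The extra point lets us do so without using the class $\emptyset$, which is needed in Lemma~\ref{rungLemma}.

\begin{proposition}\label{productProp}
Let $n=p+q$ with $p,q\geq5\sqrt n$. Let $A$ consist of the lattice points of $2\Delta_p\times2\Delta_q$ and the point $(2e_1+e_2,0)$. Then $A$ has a ladder.
\end{proposition}
\begin{proof}
The set $A$ consists of the monomials of bidegree $(2,2)$ in $x_0,\dots,x_p$ and $y_0,\dots,y_q$, together with $x_1^2x_2y_0^2/x_0$. Let $k=\lceil\log_2n\rceil$. Since $n\geq100$, we have $k\geq7$, and $m\leq p,q$ by \eqref{sizeEq}. Enumerate $V$ as $v_0,\dots,v_m$ with
\[
v_0=I,\qquad v_1=J,\qquad v_2=\{1,k\},\qquad v_m=\emptyset.
\]
Put $\pi(x_i)=\pi(y_i)=v_i$ for $i\leq m$, and let $\pi$ send all other variables to $0$. The basis of the kernel has three parts.

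The first part consists of $d_i=x_iy_0/(x_0y_i)$ for $1\leq i\leq m$. For $d_1$ we use the rung
\[
x_1^2x_2y_0^2/x_0,\qquad x_1x_2y_0y_1,\qquad x_0x_2y_1^2,
\]
of class $v_0\oplus v_2$. For $i\geq2$ and any $a,b<i$, the triple
\[
x_i^2y_ay_b,\qquad x_ix_ay_by_i,\qquad x_ax_by_i^2
\]
is a rung for $d_i$ of class $v_a\oplus v_b$. We take $(a,b)=(1,0)$ for $i=2$ and $(a,b)=(2,1)$ for $i=3$. For $i\geq4$ we take $a=i-1$, with $b=1$ if $v_{i-1}\subset I$ and $b=0$ otherwise. The resulting classes are
\[
S\oplus I\quad(S\in V,\ S\not\subset I),\qquad S\cup J\quad(\emptyset\neq S\subsetneq I),\qquad\{1\}\cup(J\setminus\{k\}).
\]
Comparing their intersections with $I$ and $J$ shows that they are distinct. As $|I|\geq3$ and $|J|\geq4$, each has size at least three and meets both $I$ and $J$.

Modulo $d_1,\dots,d_m$, the monomials of bidegree $(2,2)$ with indices at most $m$ are exactly the quartic monomials in variables indexed by $V$. The second part of the basis consists of lifts of the $r_S$, with lifts of the rungs of Lemma~\ref{rungLemma}. By that lemma, their classes differ from those above.

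So far we have used $2m-k<2^{k-1}$ classes, including $I\oplus J$, which is the class of $\mu$. Hence there are more than $2^{k-1}$ vectors $\epsilon\in\{0,1\}^k$ for which the class of $\mu+\epsilon$ is unused. A hyperplane contains at most $2^{k-1}$ points of $\{0,1\}^k$. We may therefore choose linearly independent $\epsilon_1,\dots,\epsilon_k$ among these vectors. Then $\mu,\mu\pm\epsilon_j\in\{0,1,2\}^k\subset\pi(A)$.

The third part consists of $x_i/x_m$ and $y_i/y_m$ for $i>m$. The rungs
\[
y_ay_b\cdot(x_i^2,\ x_ix_m,\ x_m^2),\qquad x_ax_b\cdot(y_i^2,\ y_iy_m,\ y_m^2),\qquad a,b\leq m,
\]
realize every class. Since $n\leq2^k$, we can choose them so that all $n$ classes in Definition~\ref{parityDef}(2) are distinct.
\end{proof}

\subsection{Cubic bundles}
\begin{proposition}\label{cubicProp}
Let $n=r+b\geq225$ with $\log_2n+1<b<5\sqrt n$. Then $3\Delta_r\times2\Delta_b$ has a ladder.
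\end{proposition}
\begin{proof}
Let $k=\lfloor\log_2n\rfloor+1$, so that $b>k$ and $n<2^k$. We have
\[
2^{|I|}+2^{|J|}\leq3\sqrt n\leq r+1\leq n-k\leq2^k-k-1.
\]
The right side is the number of subsets of $[k]$ of size at most $k-2$. So there is a family $V'$ of exactly $r+1$ such subsets which is closed under taking subsets and contains $I$ and $J$.

Denote the variables by $x_S$ for $S\in V'$, and by $y_0,\dots,y_b$. Put $\pi(x_S)=S$, put $\pi(y_l)=e_l$ for $1\leq l\leq k$, and put $\pi(y_l)=0$ otherwise. For each nonempty $S\in V'$, choose $l\in S$ and let $S'=S\setminus\{l\}$. The monomials $x_Sy_0/(x_{S'}y_l)$, together with $y_j/y_0$ for $j>k$, form a basis of the kernel. The former have the rungs
\[
x_S\cdot(x_S^2y_0^2,\ x_Sx_{S'}y_0y_l,\ x_{S'}^2y_l^2)
\]
of class $S$. The latter have the rungs $x_\emptyset x_{S_1}x_{S_2}\cdot(y_j^2,y_jy_0,y_0^2)$, which realize every class.

Put $\epsilon_j=e_j$. The vectors $\mu$ and $\mu\pm e_j$ are images of monomials of bidegree $(3,2)$, and their classes are not in $V'$. Give $y_{k+1}/y_0$ the class of $\mu$, and finish as in Proposition~\ref{quarticProp}.
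\end{proof}

\section{Smooth polytopes}\label{sec4}

\subsection{The structure near a vertex}
Let $\delta$ be a smooth polytope of dimension $n$ without primitive edges. Choose coordinates so that $0$ is a vertex, with adjacent vertices $\ell_1e_1,\dots,\ell_ne_n$, where $\ell_i\geq2$. For $X\subset[n]$, write $\Delta_X=\Conv(\{0\}\cup\{e_i: i\in X\})$.

There is a unique facet $H_i$ that contains $\ell_ie_i$ but not $0$. We partition $[n]$ into \emph{blocks}, placing $i$ and $j$ in the same block if $H_i=H_j$. By smoothness at $\ell_ie_i$, the primitive outer normal of $H_i$ has $i$-th coordinate $1$. So the facet belonging to a block $X$ is given by an inequality
\begin{equation}\label{facetEq}
\sum_{i\in X}x_i+\sum_{j\notin X}a_{X,j}x_j\leq\ell_X,\qquad a_{X,j}\in\Z,
\end{equation}
where $\ell_X=\ell_i$ for all $i\in X$.

\begin{lemma}\label{blockLemma}
For a block $X$ and $j\notin X$, we have $\ell_X-2a_{X,j}\geq2$ and
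\[
2e_j+(\ell_X-2a_{X,j})\Delta_X\subset\delta.
\]
In particular, $2e_i+2e_j\in\delta$ whenever $i$ and $j$ lie in different blocks.
\end{lemma}
\begin{proof}
Let $i\in X$ and $a=a_{X,j}$. There is an edge from $\ell_Xe_i$ in the direction $e_j-ae_i$. It has length at least two, so $(\ell_X-2a)e_i+2e_j\in\delta$. As $2e_j\in\delta$, this gives the inclusion.

The inequality is clear if $a\leq0$. Otherwise, let $v$ be the other endpoint of this edge, so that $x_i(v)\leq\ell_X-2a$. If $x_i(v)=0$, then $v=\ell_je_j$ lies on $H_i$, contradicting $j\notin X$. Hence $x_i(v)>0$, and $x_i$ decreases along some edge starting at $v$. That edge has length at least two and $x_i\geq0$ on $\delta$, so $x_i(v)\geq2$.
\end{proof}

Call a block $X$ \emph{narrow} if $\ell_X\leq3$ and all $a_{X,j}$ are zero, and \emph{wide} otherwise. If $X$ is narrow, then $\delta$ projects onto $\ell_X\Delta_X$ by \eqref{facetEq}. If $X$ is wide, then by Lemma~\ref{blockLemma} either $\ell_X\geq4$ or some $a_{X,j}$ is negative. In both cases
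\begin{equation}\label{wideEq}
o_X+4\Delta_X\subset\delta\qquad\text{for some vertex $o_X$ of $2\Delta_{[n]\setminus X}$}.
\end{equation}

The next lemma is in the spirit of Lundman's description of Cayley polytopes by jets \cite{Lun16}.

\begin{lemma}\label{wideLemma}
If all blocks are wide, then no nonzero polynomial of degree at most four vanishes on $\delta\cap\Z^n$.
\end{lemma}
\begin{proof}
Let $\beta$ be a multi-index with $|\beta|=4$. We claim that $\delta$ contains a lattice translate of the box $B=\prod_i[0,\beta_i]$. Let $X$ be a block for which $h=\sum_{i\in X}\beta_i$ is largest.

If $h=4$, the claim follows from \eqref{wideEq}. If $h=3$, let $l\notin X$ have $\beta_l=1$. The polytope $\delta$ contains $o_X+4\Delta_X$ and $2\Delta_X+[0,2e_l]$. It therefore contains their average $\frac12o_X+3\Delta_X+[0,e_l]$, which contains $\frac12o_X+B$. If $h\leq2$, write $\beta=(e_i+e_j)+(e_{i'}+e_{j'})$, where the two indices in each bracket lie in different blocks. Then $B$ is the average of two squares of side two contained in $\delta$. This proves the claim.

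Now let $x^\gamma$ be a monomial of top degree in a polynomial $P$ of degree at most four. The iterated finite difference of $P$ of multi-order $\gamma$ is a nonzero constant. Hence $P$ cannot vanish on the lattice points of a translate of $B$ when $\beta\geq\gamma$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{mainThm}
Let $\delta\subset\Delta$ be lattice polytopes of dimension $n\geq4$, where $\delta$ is smooth and has no primitive edges. Suppose that $\Delta$ is retract rational. Then $\delta$ projects onto $2\Delta_r$ or $3\Delta_r$ for some $r\geq1$. If $n\geq225$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\delta$ is unimodularly equivalent to $2\Delta_p\times2\Delta_q$.
\item[(b)] $\delta$ projects onto $2\Delta_r$ with $n-r<5\sqrt n$.
\item[(c)] $\delta$ projects onto $3\Delta_r$ with $n-r\leq\log_2n+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
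By Proposition~\ref{obsProp}, the polytope $\delta$ is not obstructed. By Corollary~\ref{jetCor} and Lemma~\ref{wideLemma}, it has a narrow block. This proves the first statement.

Now let $n\geq225$ and put $N=5\sqrt n$, so that $n\geq3N$. By Theorem~\ref{ladderThm}, $\delta$ has no ladder. Affine lattice automorphisms of a dilated standard simplex act transitively on its vertices. Hence Proposition~\ref{productProp} rules out the following situation.
\begin{itemize}
\item[($*$)] There is a partition $[n]=X\sqcup Y$ with $|X|,|Y|\geq N$ such that $\delta$ contains $2\Delta_X\times2\Delta_Y$ and a point $o+2e_i+e_j$, where $i,j\in X$ are distinct and $o$ is a vertex of $2\Delta_Y$.
\end{itemize}

Suppose first that some block $X$ has size $r>n-N$, and let $Y$ be its complement. If $X$ is wide, then $\delta$ contains $2\Delta_X\times2\Delta_Y$ and $o_X+4\Delta_X$. After an automorphism of $2\Delta_Y$, we may assume that $o_X=0$. Choose $X'\subset X$ of size $\lceil N\rceil$. Then $X'$ and its complement satisfy ($*$), a contradiction. So $X$ is narrow. If $\ell_X=2$, we are in case (b). If $\ell_X=3$, then $\delta\supset3\Delta_X\times2\Delta_Y$ by Lemma~\ref{blockLemma}, and Proposition~\ref{cubicProp} shows that we are in case (c).

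Suppose next that all blocks have size at most $n-N$. Then there is a partition $[n]=X\sqcup Y$ into unions of blocks with $|X|,|Y|\geq N$. Indeed, we may take for $X$ a block of size at least $N$ if there is one. Otherwise we collect blocks until their total size lies in $[N,2N)$. By Lemma~\ref{blockLemma}, we have $\delta\supset2\Delta_X\times2\Delta_Y$.

If $X$ contains indices $i,j$ from different blocks, then $2e_i+e_j\in\delta$ and ($*$) holds. So $X$ is a single block. If it is wide or $\ell_X=3$, then $\delta$ contains $o+3\Delta_X$ for a vertex $o$ of $2\Delta_Y$, and again ($*$) holds. So $X$ is narrow with $\ell_X=2$. By symmetry, the same is true of $Y$. The inequalities \eqref{facetEq} now give $\delta=2\Delta_X\times2\Delta_Y$, which is case (a).
\end{proof}

\section{Applications}\label{sec5}

\subsection{Lattice width}
A polytope that projects onto $2\Delta_r$ or $3\Delta_r$ has lattice width at most three. We obtain a bound that does not depend on the dimension.

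\begin{corollary}
Let $\delta$ be a smooth polytope of dimension $n\geq4$ without primitive edges and of lattice width at least four. Then no $n$-dimensional lattice polytope containing $\delta$ is stably rational.
\end{corollary}

\subsection{Quadric and cubic sections of toric varieties}
\begin{corollary}
Let $H$ be an ample divisor on a smooth projective toric variety of dimension $n\geq225$, and let $P$ be its polytope.
\begin{enumerate}
\item A very general member of $|2H|$ is not stably rational, unless $P$ is unimodularly equivalent to $\Delta_p\times\Delta_q$ or projects onto $\Delta_r$ with $n-r<5\sqrt n$.
\item A very general member of $|3H|$ is not stably rational, unless $P$ projects onto $\Delta_r$ with $n-r\leq\log_2n+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{mainThm} to $\delta=\Delta=dP$ for $d=2,3$. All edges of $dP$ and of its projections have length divisible by $d$. This excludes (c) for $d=2$, and excludes (a) and (b) for $d=3$.
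\end{proof}

The last example shows that the order of magnitude in case (b) cannot be improved.

\begin{example}\label{sharpEx}
Let $b\geq2$, $r=3b(b+1)/2$ and $\delta=2\Delta_r\times2\Delta_{b-1}\times2\Delta_1$. A general polynomial with Newton polytope $\delta$ has the form $\sum_{j=1}^rm_jq_j$. Here the $m_j$ are the monomials of bidegree $(2,2)$ on $\P^{b-1}\times\P^1$, and the $q_j$ are quadratic forms on $\P^r$. The $q_j$ have a common zero. This gives a section of the quadric bundle over $\P^{b-1}\times\P^1$, whose generic fiber is smooth. So $\delta$ is rational. It has dimension $n=r+b$, and the dimension $b$ of the base is asymptotic to $\sqrt{2n/3}$.
\end{example}

\end{document}
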